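\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\uH}{\underline{\mathbf{H}}}
\newcommand{\tH}{\widetilde{\underline{\mathbf{H}}}}
\newcommand{\sph}{\mathcal{H}^{\mathbf{sph}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
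\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\hgt}{ht}

\title{A Short Proof of Positivity for Pre-Canonical Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plaza and Sagurie proved that, in type $A$, every pre-canonical basis of the
spherical Hecke algebra expands positively in the preceding one, and that the
same holds for a family of elements lying between two consecutive bases.
We give a short, self-contained proof of their theorem in this strong form.
It rests on one interpolation lemma, from which we derive a recursion without
negative terms. The recursion computes the transition coefficients, and hence
the atomic and Kostka--Foulkes polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's $q$-analogues of weight multiplicities \cite{Lus}, known in type $A$
as Kostka--Foulkes polynomials, express the canonical basis $\{\uH_\lambda\}$ of
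the spherical Hecke algebra $\sph$ in its standard basis
$\{\mathbf H_\lambda\}$. Libedinsky, Patimo and Plaza \cite{LPP} split this
change of basis into steps, one for each height of a positive root, and
conjectured that in type $A$ every step is positive. Plaza and Sagurie \cite{PS}
proved a strengthening of the conjecture. The purpose of this paper is to give a
simpler proof of their theorem.

\subsection{Pre-canonical bases}
Let $\Phi$ be the root system of type $A_n$, with weight lattice
$X=\Z^{n+1}/\Z(1,\dots,1)$, dominant weights $X^+$ and dominance order $\le$.
The positive root $\alpha_{i,j}=\epsilon_i-\epsilon_{j+1}$ has height $j-i+1$.
Let $\Phi^{\ge h}$ consist of the roots of height at least $h$, and let
$\rho=(n,\dots,1,0)$. For $\gamma\in X$ put $\tH_\gamma=\sgn(w)\uH_\mu$ if
$w(\gamma+\rho)=\mu+\rho$ for a permutation $w$ and some $\mu\in X^+$, and put
$\tH_\gamma=0$ if there is no such pair. For $A\subset\Phi^+$ set
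\[
 \bfM^A_\lambda=\sum_{I\subset A}(-q)^{|I|}\,
 \tH_{\lambda-\sum_{\alpha\in I}\alpha}.
\]
For $h\ge2$, the elements $\bfN^h_\lambda=\bfM_\lambda^{\Phi^{\ge h}}$ with
$\lambda\in X^+$ form the $h$-th \emph{pre-canonical basis} \cite{LPP}. If
$\alpha_{i,j}$ has height $h$, we write $\bfM_\lambda^{\succ\alpha_{i,j}}$ for
$\bfM^A_\lambda$ with $A=\Phi^{\ge h+1}\cup\{\alpha_{a,a+h-1}\mid a>i\}$.

\begin{introtheorem}[{\cite[Theorem E]{PS}}]\label{thm:A}
Let $\alpha_{i,j}$ be a root of height $h\ge2$ and let $\lambda\in X^+$. Then
\[
 \bfM_\lambda^{\succ\alpha_{i,j}}\in
 \sum_{\mu\in X^+,\ \mu\le\lambda}\Z_{\ge0}[q]\,\bfN^h_\mu .
\]
In particular, $\bfN^{h+1}_\lambda=\bfM_\lambda^{\succ\alpha_{n-h+1,n}}$ expands
positively in the $h$-th pre-canonical basis.
\end{introtheorem}

Our proof is an algorithm for the coefficients. Its output is also an expansion
of the form required in \cite[Theorem D]{PS}. We have
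$\bfN^{n+1}_\lambda=\uH_\lambda$ and, by \cite[Theorem~1.2]{LPP},
$\bfN^2_\lambda=\sum_{\mu\le\lambda}q^{\hgt(\lambda-\mu)}\mathbf H_\mu$.
Iterating over $h$ therefore computes the Kostka--Foulkes polynomials, as well as
the atomic decomposition of Lascoux \cite{Las,Shi,LL}, which is the expansion of
$\uH_\lambda$ in the second pre-canonical basis.

Let us describe the argument. Fix $h$. For $S\subset\Z$, let
\[
 \bfM_\lambda(S)=\bfM^A_\lambda,\qquad\text{where}\quad
 A=\Phi^{\ge h+1}\cup\{\alpha_{a,a+h-1}\mid a\notin S\}.
\]
We must pass from $S=(-\infty,i]$ to sets with no positive element. The sets that
occur on the way are half-lines with holes. We allow any holes close to $\max S$,
and at most one distant hole, the \emph{wall}, whose position is dictated by
$\lambda$. Such pairs $(S,\lambda)$ are called \emph{admissible}
(Definition~\ref{def:adm}). Theorem~\ref{thm:A} follows by induction from the next
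statement, which we call the \emph{Positive Decomposition}.

\begin{introtheorem}\label{thm:B}
Let $(S,\lambda)$ be admissible, with $\max S\ge1$. Then $\bfM_\lambda(S)$ is an
explicit finite sum of terms $q^d\,\bfM_\mu(T)$, where $d\ge0$, the pair $(T,\mu)$
is admissible, and either $\mu<\lambda$, or $\mu=\lambda$ and $T\subsetneq S$.
\end{introtheorem}

\subsection{An illustrative example}
Take $n=5$ and $h=2$. We abbreviate the sum of fundamental weights
$\varpi_1+\varpi_3+\varpi_5$ to $135$, and so on, and we list only the positive
elements of $S$. The recursion first creates a wall at $2$:
\[
 \bfN^3_{135}=\bfM_{135}(1,2,3,4)=\bfM_{135}(1,2,3)=\bfM_{135}(1,3).
\]
It then removes the largest element of $S$. This produces a lower weight, and the
wall is adjusted to it:
\begin{align*}
 \bfM_{135}(1,3)&=\bfM_{135}(1)+q^2\,\bfM_{12}(1,3)\\
 &=\bfM_{135}(1)+q^2\,\bfM_{12}(2,3)+q^3\,\bfM_{3}(1,3).
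\end{align*}
Continuing with these three terms gives
$\bfN^3_{135}=(\bfN^2_{135}+q^2\bfN^2_{45})+q^2\bfN^2_{12}+q^3\bfN^2_3$.

\subsection{Relation to earlier work}
To our knowledge, the only previous proof of Theorem~\ref{thm:A} is that of
\cite{PS}. Arias, Plaza and Sagurie \cite{APS} have since reproved the atomic
decomposition using Catalan symmetric functions, but they quote \cite{PS} for
positivity between consecutive bases.

Our proof uses no result of these papers, but it owes several ideas to them. The
elements $\bfM^A_\lambda$ and the use of their Weyl group symmetry come from
\cite{LPP}. From \cite{PS} we take the plan of subtracting consecutive roots of
height $h$ by telescoping sums and then straightening the weight, in steps of $h$
to the left and $h-1$ to the right. Lemmas~\ref{lem:left}, \ref{lem:jump}
and~\ref{lem:right} play the roles of their operators $P$, $\mathbf P$ and $Q$.
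Similar straightening appears in the mirror lemmas of Blasiak, Morse, Pun and
Summers \cite[\S6]{BMPS}.

The simplification has two sources. First, all our straightening rules follow from
Lemma~\ref{lem:key}, which replaces the manipulations of sets of roots in
\cite[\S\S3--6]{PS}. Its method is classical: bound the degrees, then evaluate at
a point where the unwanted permutations contribute zero, as for the reproducing
kernels of Schubert calculus (see \cite{LasP}). Second, the recursion of
\cite{PS} contains a difference, the ``bad pair'', whose positivity requires a
further induction and commutation rules between the operators. By letting the wall
move with the weight we never meet such a difference.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} translates the problem into Laurent polynomials.
Section~\ref{sec:towards} contains the interpolation lemma and the straightening
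rules. Theorem~\ref{thm:B} is proved in Section~\ref{sec:decomp}, and
Theorem~\ref{thm:A} in Section~\ref{sec:pos}.

\section{Preliminaries}\label{sec:prelim}

Throughout we fix $2\le h\le n$ and put $k=h-1$. Intervals are intervals of
integers, and $D+r$ is the translate of a set $D$. For $E$ finite we write
$x_E=\prod_{a\in E}x_a$, and likewise $y_E$. The letters $S$ and $T$ denote
nonempty subsets of $\Z$ that are bounded above.

\subsection{Weights and particles}
We represent weights by vectors in $\Z^{n+1}$. A dominant weight $\lambda$ has
$\lambda_g-\lambda_{g+1}$ \emph{particles} at the \emph{site} $g\in[1,n]$. This
site is \emph{occupied} if it has a particle and \emph{empty} otherwise. We add
two sites $0$ and $n+1$, which always count as occupied. For $j\ge0$, let
$\last_j(\lambda)$ be the largest occupied site in $[0,j]$.

Moving a particle from $g\in[1,n]$ to $g'\in[0,n+1]$ gives another dominant
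weight. It multiplies $x^\lambda$ by $x_{(g,g']}$ if $g'>g$, and divides it by
$x_{(g',g]}$ if $g'<g$.

\subsection{A polynomial model}
We use variables $x_a$ for $-k\le a\le n+1+h$, and call $x_a$ \emph{outer} if
$a\notin[1,n+1]$. The outer variables serve only to avoid boundary cases. Let
\[
 \cR=\Z[q][x_1,\dots,x_{n+1+h},\,x_{-k}^{-1},\dots,x_{n+1}^{-1}].
\]
Let $\chi:\cR\to\sph$ be the $\Z[q]$-linear map that sends $x^\gamma$ to
$\tH_\gamma$ for $\gamma\in\Z^{n+1}$ and kills every monomial involving an outer
variable. These last monomials span an ideal of $\cR$. Define
\[
 F_S=\prod\Bigl(1-q\frac{x_b}{x_a}\Bigr),\qquad
 \br{f}_S=\chi(fF_S),\qquad y_a=q\frac{x_{a+h}}{x_a},
\]
where the product is over the pairs $(a,b)$ of indices of variables such that
$b-a>h$, or $b-a=h$ and $a\notin S$. Then
\begin{equation}\label{eq:basic}
 \bfM_\lambda(S)=\br{x^\lambda}_S,\qquad
 \br{(1-y_a)f}_S=\br{f}_{S\setminus\{a\}}\quad\text{for }a\in S\cap[-k,n].
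\end{equation}
Moreover, $\br{f}_S=0$ if $f$ is a multiple of a monomial involving an outer
variable.

We say that $f$ \emph{reduces} to $f'$ (for $S$) if $\br f_S=\br{f'}_S$ and $f'$
is $f$ times a product of factors $qx_b/x_a$ with $a<b$. This relation is
transitive. If $x^\lambda y_D$ reduces to $q^dx^\mu$, then $d\ge0$ and
$\mu\le\lambda$, with $\mu<\lambda$ when $D\ne\emptyset$.

For $\Gamma\subset[1,n]$, let $W_\Gamma$ be the group generated by the
transpositions $(g,g+1)$ with $g\in\Gamma$. Its orbits with more than one element
are intervals, the \emph{blocks} of $\Gamma$. An element of $\cR$ is
\emph{$\Gamma$-invariant} if $W_\Gamma$ fixes it. For example, $x^\lambda$ is
$\Gamma$-invariant if all sites of $\Gamma$ are empty. Put
$\mathcal A(f)=\sum_{w\in W_\Gamma}\sgn(w)\,w(x^\rho f)$. By the definition of
$\tH_\gamma$, the map $f\mapsto\chi(x^{-\rho}f)$ is alternating. Hence
\begin{equation}\label{eq:alt}
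 |W_\Gamma|\,\chi(Gf)=\chi\bigl(x^{-\rho}G\,\mathcal A(f)\bigr)
 \qquad\text{for every $\Gamma$-invariant $G\in\cR$.}
\end{equation}

\section{Towards the Positive Decomposition}\label{sec:towards}

In this section we prove a vanishing criterion and use it to replace certain
non-dominant weights by dominant ones.

\subsection{The interpolation lemma}
Given $S$, let $\sigma_a=1$ if $a\in S$ and $\sigma_a=0$ otherwise.

\begin{definition}
A set $\Gamma\subset[1,n]$ is \emph{aligned} if each of its blocks $[s,e]$
satisfies
\[
 s-h-\sigma_{s-h}\notin\Gamma\qquad\text{and}\qquad e+k+\sigma_e\notin\Gamma .
\]
This is automatic if there is only one block. A monomial
$\prod_b x_b^{\gamma_b}\in\cR$ is \emph{small} if
\[
 \sigma_e-\sigma_b\le\gamma_b\le\sigma_{b-h}-\sigma_{s-h}
 \qquad\text{for every block $[s,e]$ and every $b\in[s,e]$.}
\]
\end{definition}

\begin{lemma}\label{lem:key}
Let $\Gamma$ be aligned, let $B$ be the union of its blocks, and let $P$ be a
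$\Z[q]$-linear combination of small monomials. Assume one of the following.
\begin{enumerate}
\item[\rm(L)] $B-h\subset S$, and $P$ vanishes whenever $x_{b-h}=qx_b$ for all
$b\in B$.
\item[\rm(R)] $P$ vanishes whenever $x_b=qx_{b+k}$ for all $b\in B$ with
$b\ge\max S+2$.
\end{enumerate}
Then $\br{GP}_S=0$ for every $\Gamma$-invariant $G\in\cR$.
\end{lemma}

\begin{proof}
By \eqref{eq:alt} it suffices to show that $\mathcal A(PF_S)=0$.

\smallskip\noindent\textbf{Step 1: degrees.}
The functions $l(b)=b-k-\sigma_{b-h}$ and $m(a)=a+k+\sigma_a$ are weakly
increasing. A pair $(a,b)$ indexes a factor of $F_S$ if and only if $a<l(b)$, if
and only if $b>m(a)$. Write $F_S=F'F''$, where $F'$ is the product of those
factors all of whose $W_\Gamma$-translates are factors. Then $F'$ is
$\Gamma$-invariant.

Let $b$ lie in the block $[s,e]$. Alignment says that $l(s)-1\notin\Gamma$, so
$W_\Gamma$ preserves the set of indices $a<l(s)$. Hence the factors $(a,b)$ with
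$a<l(s)$ belong to $F'$. Likewise $m(e)\notin\Gamma$, so the factors $(b,c)$ with
$c>m(e)$ belong to $F'$. The exponent of $x_b$ in a monomial of $F''$ thus lies
between
\[
 m(b)-m(e)=b-e+\sigma_b-\sigma_e\qquad\text{and}\qquad
 l(b)-l(s)=b-s-\sigma_{b-h}+\sigma_{s-h}.
\]
By smallness, its exponent in a monomial of $PF''$ lies in $[b-e,b-s]$. After
multiplication by $x^\rho$ it lies in $[\rho_e,\rho_s]$. So, on each block, the
exponents of a monomial of $x^\rho PF''$ either have a repetition or are a
permutation of $\rho_s,\dots,\rho_e$. It follows that
\begin{equation}\label{eq:const}
 \mathcal A(PF_S)=C\,F'\,\mathcal A(1),\qquad
 \text{where $C$ involves no $x_b$ with $b\in B$.}
\end{equation}

\noindent\textbf{Step 2: evaluation.}
Define a point $\xi$ recursively. In case (L) put $\xi_b=q^{-1}\xi_{b-h}$ for
$b\in B$. In case (R) put $\xi_b=q\xi_{b+k}$ for $b\in B$ with $b\ge\max S+2$. Put
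$\xi_a=x_a$ for all other indices. Evaluation at $\xi$ does not change $C$. The
$\xi_a$ are distinct, so $\mathcal A(1)$, a monomial times a product of
Vandermonde determinants, does not vanish at $\xi$. An equality $\xi_a=q\xi_b$
forces $b=a+h$ and $a\in S$ in case (L), and $b=a+k$ in case (R). So $F_S$, and
with it $F'$, does not vanish at $\xi$. By \eqref{eq:const}, it remains to show
that $PF_S$ vanishes at the point $(\xi_{w(a)})_a$ for every $w\in W_\Gamma$.

In case (L), $P$ vanishes there if $w=1$. Otherwise let $b$ be the smallest index
moved by $w$. Then $w^{-1}(b)>b$, so $(b-h,w^{-1}(b))$ indexes a factor of $F_S$.
This factor takes the value $1-q\xi_b/\xi_{b-h}=0$.

In case (R), $P$ vanishes there if $w$ fixes all indices $\ge\max S+2$. Otherwise
let $b\ge\max S+2$ be the largest index moved by $w$. Then $w^{-1}(b)\le b-1$ and
$b-1\notin S$, so $(w^{-1}(b),b+k)$ indexes a factor of $F_S$. It takes the value
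$1-q\xi_{b+k}/\xi_b=0$.
\end{proof}

\subsection{Straightening to the left}

\begin{definition}
An interval $D=[u,v]\subset[-k,n]$ is \emph{movable} for $S$ if
$D\cup(-\infty,v-k]\subset S$ and $v+1\notin S$.
\end{definition}

A final segment of a movable interval is again movable.

\begin{lemma}\label{lem:slide}
Let $D$ be movable for $S$ and let $t\ge0$. Suppose that
$\Gamma=\bigcup_{0\le r<t}(D-rh)$ lies in $[1,n]$ and that $G$ is
$\Gamma$-invariant. Then, for every $E\subset D$,
\[
 \br{G/x_E}_S=q^{t|E|}\br{G/x_{E-th}}_S .
\]
\end{lemma}

\begin{proof}
We may assume that $t\ge1$ and $D=[u,v]\neq\emptyset$. If $|D|\ge h$, then
$\Gamma$ has one block. If $|D|<h$, its blocks are $[u,v+1]-rh$ for $0\le r<t$. In
both cases $B-h\subset S$ and $B\setminus S=\{v+1\}$. In the second case $\Gamma$
is aligned because it contains nothing larger than $v$ and nothing congruent to
$u-1$ or $v+1$ modulo $h$.

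Smallness allows the exponents $0$ and $-1$ at the indices $b\le v$ of the block
ending at $v+1$, and only the exponent $0$ at the other indices of $B$. Hence
$1/x_E$ is small. So is $1/x_{E-th}$: this is clear if there is one block, and in
the second case $E-th$ does not meet $B$. Now apply Lemma~\ref{lem:key}(L) to
$P=1/x_E-q^{t|E|}/x_{E-th}$.
\end{proof}

\begin{corollary}\label{cor:zero}
Let $D\ne\emptyset$ be movable for $S$, let $t\ge0$, and suppose that $D'=D-th$
has smallest element $b+1\ge1$. If $G$ is
$\bigcup_{0\le r\le t}(D-rh)$-invariant, then
\[
 \br{G\,(1-y_{b-k})/x_{D'}}_S=0 .
\]
\end{corollary}

\begin{proof}
Comparing Lemma~\ref{lem:slide} for $t$ and $t+1$ gives
$\br{G'/x_E}_S=q^{|E|}\br{G'/x_{E-h}}_S$ for all $E\subset D'$ and all $G'$ with
the same invariance as $G$. Take first $G'=G$ and $E=D'$, and then
$G'=qG/x_{b-k}$ and $E=D'\setminus\{b+1\}$. We find that $\br{G/x_{D'}}_S$ and
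$\br{Gy_{b-k}/x_{D'}}_S$ both equal $q^{|D|}\br{G/x_{D'-h}}_S$.
\end{proof}

\begin{lemma}\label{lem:left}
Let $D$ be movable for $S$ and put $L=[1,n]\cap\bigcup_{r\ge0}(D-rh)$. Let $G$ be
$L$-invariant and let $\kappa\in X^+$. Then either $\br{Gx^\kappa/x_D}_S=0$, or
$Gx^\kappa/x_D$ reduces to $q^dGx^\nu$, where $\nu\in X^+$ is obtained from
$\kappa$ by repeatedly moving a particle from a site of $L$ to the left.
\end{lemma}

\begin{proof}
We use induction on $|D|$, the empty case being trivial. Write $D=[u,v]$. Let
$t\ge0$ be minimal such that $D-th$ contains an occupied site or an integer
$\le0$. By Lemma~\ref{lem:slide},
\[
 \br{Gx^\kappa/x_D}_S=q^{t|D|}\br{Gx^\kappa/x_{D-th}}_S ,
\]
which is zero if $u-th\le0$. Otherwise, let $g$ be the largest occupied site in
$D-th$. Let $\kappa_1$ be obtained by moving a particle from $g$ to $u-th-1$, and
put $D_1=(g+th,v]$. Then $x^\kappa/x_{D-th}=x^{\kappa_1}/x_{D_1-th}$. The sites of
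$D_1-rh$ with $0\le r<t$ are still empty in $\kappa_1$. So we can apply
Lemma~\ref{lem:slide} backwards to $D_1$, and $Gx^\kappa/x_D$ reduces to
$q^{t(|D|-|D_1|)}Gx^{\kappa_1}/x_{D_1}$. Since $|D_1|<|D|$, we are done.
\end{proof}

For $0\le p\le b\le n+1$ put
$Y_{p,b}=y_{[p-k,\,b-k)}=q^{b-p}\,x_{(p,b]}/x_{[p-k,\,b-k)}$. For
$p\le p'\le n+1$ we have the telescoping sum
\begin{equation}\label{eq:tele}
 1=\sum_{b=p}^{p'-1}Y_{p,b}\,(1-y_{b-k})+Y_{p,p'} .
\end{equation}

\begin{lemma}\label{lem:jump}
Let $\lambda\in X^+$, $0\le j\le n$, $p=\last_j(\lambda)$ and $p\le b\le j+1$.
Suppose that $(-\infty,b-k)\subset T$ and $b-k\notin T$. Then either
$\br{x^\lambda Y_{p,b}}_T=0$, or $x^\lambda Y_{p,b}$ reduces for $T$ to $q^dx^\mu$
with $\mu\in X^+$. In the latter case, $\last_j(\mu)=b$ if $b\le j$.
\end{lemma}

\begin{proof}
If $b=p$, take $\mu=\lambda$. If $b>p=0$, then $Y_{p,b}$ involves an outer
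variable. Otherwise $x^\lambda Y_{p,b}=q^{b-p}x^\kappa/x_D$, where $\kappa$ is
obtained by moving a particle from $p$ to $b$, and $D=[p-k,b-k)$ is movable for
$T$. Apply Lemma~\ref{lem:left} with $G=1$. It only moves particles that lie to
the left of $b$, and it moves them further left.
\end{proof}

\subsection{Straightening to the right}

\begin{lemma}\label{lem:right}
Let $i=\max S\in[1,n-k]$. Let $D=[u,v]\subset S$, with $u-1\notin S$ and
$u\ge i-k+2$. Suppose that $G\in\cR$ involves only variables $x_a$ with $a\le i$,
and let $\lambda\in X^+$. Then either $\br{Gx^\lambda x_{D+h}}_S=0$, or
$Gx^\lambda x_{D+h}$ reduces to $q^dGx^\kappa$, where $\kappa\in X^+$ is obtained
from $\lambda$ by repeatedly moving a particle from a site $>i$ to the right.
\end{lemma}

\begin{proof}
We use induction on $|D|$, the empty case being trivial. Note that $|D|<k$.
Suppose that $t\ge1$ and that $\Gamma=\bigcup_{1\le r<t}(D+rk)$ lies in $[1,n]$.
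We claim that
\begin{equation}\label{eq:rslide}
 \br{G'x_{D+h}}_S=q^{(t-1)|D|}\br{G'x_{D+tk+1}}_S
 \qquad\text{for every $\Gamma$-invariant $G'$.}
\end{equation}
The blocks are $[s,e]=[u,v+1]+rk$ for $1\le r<t$. All their indices are at least
$i+2$, and $\sigma_{s-h}=0$, since $s-h$ is either $u-1$ or larger than $i$. As
$\Gamma$ contains nothing congruent to $u-1$ or $v+1$ modulo $k$, it is aligned.
Smallness means $0\le\gamma_b\le\sigma_{b-h}$ for $b\in B$. This holds for
$x_{D+h}$ because $D\subset S$, and for $x_{D+tk+1}$ because $D+tk+1$ does not meet
$B$. So \eqref{eq:rslide} follows from Lemma~\ref{lem:key}(R).

Now take $t\ge1$ minimal such that $D+tk$ contains an occupied site or an integer
$>n$, and use \eqref{eq:rslide} with $G'=Gx^\lambda$. The result is zero if
$v+tk>n$. Otherwise, let $g$ be the smallest occupied site in $D+tk$. Let
$\lambda'$ be obtained by moving a particle from $g$ to $v+tk+1$, and put
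$D_1=[u,g-tk)$. Then $x^\lambda x_{D+tk+1}=x^{\lambda'}x_{D_1+tk+1}$, and the sites
of $\Gamma$ are still empty in $\lambda'$. Applying \eqref{eq:rslide} backwards to
$D_1$, we see that $Gx^\lambda x_{D+h}$ reduces to
$q^{(t-1)(|D|-|D_1|)}Gx^{\lambda'}x_{D_1+h}$. This completes the induction.
\end{proof}

\section{Positive Decomposition}\label{sec:decomp}

\subsection{Admissible pairs}

\begin{definition}\label{def:adm}
Let $(-\infty,-k)\subset S\subset(-\infty,n-k]$ and put $i=\max S$. A \emph{hole}
of $S$ is an integer $a<i$ with $a\notin S$. A \emph{wall} is a hole $a\le i-k$.
For $\lambda\in X^+$, the pair $(S,\lambda)$ is \emph{admissible} if either $S$ has
no wall, or $S$ has exactly one wall $a$ and
\[
 \last_{i+k}(\lambda)=a+k .
\]
The \emph{head} of $S$ is the longest interval $[u,i]\subset S$ with at most $k$
elements.
\end{definition}

\begin{proposition}\label{prop:head}
Let $(S,\lambda)$ be admissible, with $i=\max S\ge1$. Suppose that $S$ has a hole,
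and let $D=[u,i]$ be its head. Then $\br{x^\lambda y_D}_S$ is a finite, possibly
empty, sum of terms $q^d\,\bfM_\mu(T)$ with $d\ge0$, $(T,\mu)$ admissible and
$\mu<\lambda$.
\end{proposition}

\begin{proof}
Put $j=i+k$. We have $y_D=q^{|D|}x_{D+h}/x_D$, and we treat the numerator and the
denominator in turn. Every weight $\mu$ obtained below arises from $x^\lambda y_D$
through multiplication by factors $qx_b/x_a$ with $a<b$, so $\mu<\lambda$ will be
automatic.

\smallskip\noindent\textbf{Step 1: the numerator.}
We claim that either $\br{x^\lambda y_D}_S=0$, or $x^\lambda y_D$ reduces to
$q^dx^\kappa/x_D$, where $\kappa\in X^+$ is obtained by moving particles from sites
$>i$ to the right. If $|D|<k$, this is Lemma~\ref{lem:right}.

If $|D|=k$, the only hole of $S$ is a wall $a$. Let $g$ be the first occupied site
after $j$. The sites of $\Gamma=(a+k,g)$ are empty, and $\Gamma$ has the single
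block $[a+h,g]$. Since $\sigma_a=\sigma_g=0$, smallness means
$-\sigma_b\le\gamma_b\le\sigma_{b-h}$ on this block. Hence both monomials of
\[
 P=\bigl(x_{D+h}-q^{g-i-1}x_{(g,g+k]}\bigr)/x_D
\]
are small. The relation $x_b=qx_{b+k}$ gives $x_{[b,b+k)}=q\,x_{(b,b+k]}$. As
$D+h=[i+2,i+2+k)$, these relations for $b=i+2,\dots,g$ make $P$ vanish. By
Lemma~\ref{lem:key}(R), $\br{x^\lambda P}_S=0$. Finally, $x_{(g,g+k]}$ either
involves an outer variable or moves a particle from $g$ to $g+k$. This proves the
claim.

If $S$ has a wall, then the sites of $(i,j]$ are empty, so the moved particles
started beyond $j$. Thus $(S,\kappa)$ is admissible in all cases. It remains to
expand $\br{x^\kappa/x_D}_S$.

\smallskip\noindent\textbf{Step 2: the denominator.}
If $S$ has no wall, then $D$ is movable for $S$, and Lemma~\ref{lem:left} with
$G=1$ finishes the proof. So let $a$ be the wall, and put $p=a+k$ and
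$S^+=S\cup\{a\}$. Then $0\le p\le i$ and $\last_j(\kappa)=p$. The interval $D$ is
movable for $S^+$, and $\br f_S=\br{(1-y_a)f}_{S^+}$.

Choose $t\ge0$ with $p\le i-th\le p+k$, and write $D'=D-th=[u',v']$. Since
$|D|\le k$, we have $u'>a$. Hence the sets $D-rh$ with $0\le r<t$ lie in $[p+2,i]$.
As $y_a=qx_{p+1}/x_a$, Lemma~\ref{lem:slide} applies to $S^+$ and
$G=(1-y_a)x^\kappa$. It gives
\begin{equation}\label{eq:towall}
 \br{x^\kappa/x_D}_S=q^{t|D|}\br{x^\kappa/x_{D'}}_S .
\end{equation}
There are three cases, according to the position of $D'$ relative to $p+1$.

\smallskip\noindent\textbf{Case A: $u'>p+1$.}
Here $D'\subset[p+2,p+k]$, so $D$ contains nothing congruent to $p$ or $p+1$ modulo
$h$. Since $a\equiv p+1 \pmod h$, Lemma~\ref{lem:left} applies to $S^+$, $D$ and
$G=1-y_a$. It shows that $\br{x^\kappa/x_D}_S$ is zero or $q^d\br{x^\nu}_S$, where
only particles at sites $<p$ have moved, and they have moved left. So $(S,\nu)$ is
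admissible.

\smallskip\noindent\textbf{Case B: $u'\le p+1\le v'$.}
Apply Corollary~\ref{cor:zero} to $S^+$ and the final segment $(p,v']+th$ of $D$,
with $b=p$ and $G=x^\kappa/x_{[u',p]}$. It shows that \eqref{eq:towall} is zero.

\smallskip\noindent\textbf{Case C: $v'=p$.}
If $u'\le0$, then \eqref{eq:towall} is zero. Otherwise $x^\kappa/x_{D'}=x^\nu$,
where $\nu$ is obtained by moving a particle from $p$ to $u'-1$. Put
$p_1=\last_j(\nu)$, so that $a\le u'-1\le p_1\le p$. If $p_1<p$, the wall is no
longer in the required position. We correct this by the identity
\begin{equation}\label{eq:movewall}
 \br{x^\nu}_S=\sum_{b=p_1}^{p}\br{x^\nu Y_{p_1,b}}_{S^+\setminus\{b-k\}} .
\end{equation}
To prove it, multiply $x^\nu$ by the sum \eqref{eq:tele} running from $p_1$ to $p$.
The last term gives the summand $b=p$. For the other terms we must show that the
factor $1-y_a$ can be dropped, that is,
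\[
 \br{x^\nu Y_{p_1,b}\,(1-y_{b-k})\,y_a}_{S^+}=0\qquad(p_1\le b<p).
\]
Write $x^\nu Y_{p_1,b}\,y_a=G/x_{(b,p]}$, with
$G=q\,x^\nu Y_{p_1,b}\,x_{(b,p+1]}/x_a$. The set
$\Gamma=\bigcup_{0\le r\le t}\bigl((b,p]+rh\bigr)$ lies in $(b,i]\setminus\{p+1\}$.
So $x^\nu$ and $x_{(b,p+1]}$ are $\Gamma$-invariant. The same holds for
$Y_{p_1,b}/x_a$, which involves only indices $\le b$. The required vanishing is now
Corollary~\ref{cor:zero} for the final segment $(b,p]+th$ of $D$. This proves
\eqref{eq:movewall}.

Each set $T=S^+\setminus\{b-k\}$ in \eqref{eq:movewall} has maximum $i$ and the
single wall $b-k\ge-k$. By Lemma~\ref{lem:jump}, the corresponding summand is zero
or $q^d\,\bfM_\mu(T)$ with $\last_j(\mu)=b$. So $(T,\mu)$ is admissible.
\end{proof}

\subsection{Proof of the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $i=\max S$ and $j=i+k$.

\smallskip\noindent\textbf{Case I: $S$ has no hole.}
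Then $S=(-\infty,i]$. Let $p=\last_j(\lambda)$. By \eqref{eq:basic} and
\eqref{eq:tele},
\begin{equation}\label{eq:ruleI}
 \bfM_\lambda(S)=\sum_{b=p}^{j+1}\br{x^\lambda Y_{p,b}}_{S\setminus\{b-k\}},
\end{equation}
where the set in the last summand is $S$ itself. By Lemma~\ref{lem:jump}, each
summand is zero or $q^d\,\bfM_\mu(T)$ with $T=S\setminus\{b-k\}$. If $b\ge j$, then
$T$ has no hole. If $b<j$, its only hole is $b-k$, and $\last_j(\mu)=b$. So
$(T,\mu)$ is admissible. For $b=p$ we have $\mu=\lambda$ and $T\subsetneq S$, and
for $b>p$ we have $\mu<\lambda$.

\smallskip\noindent\textbf{Case II: $S$ has a hole.}
Let $D=[u,i]$ be the head of $S$. The telescoping sum
$1=\sum_{c\in D}(1-y_c)\,y_{(c,i]}+y_D$ gives
\begin{equation}\label{eq:ruleII}
 \bfM_\lambda(S)=\bfM_\lambda(S\setminus\{i\})
 +\sum_{c=u}^{i-1}\br{x^\lambda y_{(c,i]}}_{S\setminus\{c\}}
 +\br{x^\lambda y_D}_S .
\end{equation}
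For each $c\in D$ the pair $(S\setminus\{c\},\lambda)$ is admissible. Indeed, put
$i'=\max(S\setminus\{c\})\le i$. Since $c>i-k$, a wall $a$ of $S\setminus\{c\}$
must be the wall of $S$. Then $\last_{i+k}(\lambda)=a+k\le i'$, and so
$\last_{i'+k}(\lambda)=a+k$.

Thus the first term of \eqref{eq:ruleII} has the required form. For $u\le c<i$,
the set $S\setminus\{c\}$ has the hole $c$ and the head $(c,i]$. Hence
Proposition~\ref{prop:head} applies to all the other terms.
\end{proof}

\section{Positivity}\label{sec:pos}

\begin{theorem}\label{thm:pos}
If $(S,\lambda)$ is admissible, then
$\bfM_\lambda(S)\in\sum_{\mu\in X^+,\,\mu\le\lambda}\Z_{\ge0}[q]\,\bfN^h_\mu$.
\end{theorem}

\begin{proof}
There are finitely many dominant weights below $\lambda$, and finitely many sets
$S$ as in Definition~\ref{def:adm}. We argue by induction on $\lambda$ in the
dominance order and, for fixed $\lambda$, on $S$ under inclusion. If $\max S\le0$,
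then $\bfM_\lambda(S)=\bfN^h_\lambda$. Otherwise apply Theorem~\ref{thm:B} and the
inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $1\le i=j-k\le n-k$. The set $S=(-\infty,i]$ has no wall, so $(S,\lambda)$
is admissible for every $\lambda\in X^+$. Since
$\bfM_\lambda(S)=\bfM_\lambda^{\succ\alpha_{i,j}}$, the result follows from
Theorem~\ref{thm:pos}.
\end{proof}

The coefficients are computed by applying \eqref{eq:ruleI} and \eqref{eq:ruleII}
until no set has a positive element. Each term is evaluated by the particle moves
and powers of $q$ specified in the proofs above, and no cancellation takes place.

\end{document}
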